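# A Trichotomy for Parameterized Liveness and Safety under Global Synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which global synchronization primitives can be added to rendezvous systems with a controller without losing decidability of parameterized verification, and at what cost. We consider arbitrary finite collections of broadcasts with possibly nondeterministic receives, global guards and maximal-sender actions, with an arbitrary finite-state restriction on their order. For every such collection, liveness is EXPSPACE-complete, Ackermann-complete or undecidable, and we give effective criteria for the three cases. We prove a second trichotomy for safety, whose cases correspond to doubly exponential, Ackermannian and non-computable cutoffs. For deterministic guarded broadcasts used in any order, liveness is decidable exactly when the monoid of receive maps satisfies $\mathrm{rank}(fg)=\min(\mathrm{rank}\,f,\mathrm{rank}\,g)$. This can be tested in polynomial time.

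## 1 Introduction

Whether a distributed system can be verified for all numbers of processes depends on how the processes communicate. Under rendezvous communication, safety and liveness are both decidable [11]. Broadcasts make safety Ackermann-complete [23] and liveness undecidable [9]. Adding global guards makes safety undecidable as well [8].

These negative results concern models that offer every broadcast and every guard, whereas an application uses only a few. Jaber et al. [17] introduced *global synchronization protocols* (GSPs) as a common model for such primitives. They gave sufficient conditions for decidable safety and for small cutoffs, and left conditions for liveness as future work.

In this work, we give conditions that are necessary and sufficient. We separate a system into an *interface*, which says how global steps act on receivers, and a *protocol*, which supplies the senders, their data and a controller. For every interface, we determine the complexity of liveness and of safety for the protocols built on it (Theorems 1 and 2).

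The central result is that liveness has a single obstruction, which we call a *leak*. Roughly, this is a cycle of global steps in each of which a process can be left behind for good. If there is no leak, a factorization argument arranges the steps of any run into boundedly many nested levels. Runs can then be simulated exactly by a counter machine with nested zero tests. With a leak, safety remains decidable unless the guards can detect the processes that were left behind.

**Motivating Example.** Consider processes with locations Left, Right and Home, finite local data, and unrestricted rendezvous. Broadcast $f$ moves all receivers from Left to Home. Broadcast $g$ moves all receivers from Right to Home. A test of a set $G$ is a step that is enabled only when all processes are in $G$. Our results give the following table, in which every complexity entry is a completeness result.

| Additional primitives | Safety | Liveness |
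|---|---|---|
| none | EXPSPACE | EXPSPACE |
| $f$ | EXPSPACE | Ackermann |
| asynchronous rendezvous | EXPSPACE | undecidable |
| $f$, test of {Home} | Ackermann | Ackermann |
| $f$, $g$, test of {Home} | Ackermann | undecidable |
| $f$, $g$, test of {Left, Right} | undecidable | undecidable |

Since safety reduces to liveness, our theorems imply that every interface behaves like one of these six.

## 2 System Model: Protocols over an Interface

### 2.1 Interfaces and Protocols

**Interfaces.** An *interface* $\Sigma$ is a finite directed multigraph. Its vertices are called *phases*, and all are reachable from an initial phase. Each phase $p$ has a finite nonempty set $S_p$ of *locations*. Each edge $e:p\to p'$ carries

- a nonempty *receive relation* $R_e\subseteq S_p\times S_{p'}$, whose domain $G_e$ is the *guard* of $e$, and
- a set $X_e\subseteq G_e$ of locations from which optional senders may be drawn.

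Every phase has a *rendezvous* self-loop with the identity relation and $X_e=\emptyset$. We call $\Sigma$ *unguarded* if $G_e=S_p$ for all edges $e:p\to p'$. We write $\Sigma^\flat$ for $\Sigma$ with every $X_e$ replaced by $\emptyset$.

**Protocols.** A *protocol* $P$ over $\Sigma$ has a finite data domain $D$, a finite-state controller and finitely many actions. Each controller state belongs to a phase. One state, in the initial phase, is initial, and some states are *targets*. In phase $p$, the *local state* of a process lies in $S_p\times D$, and one local state is initial.

An *action* consists of a controller transition, an edge $e:p\to p'$ between the corresponding phases, and a list of *slots*. A slot is a move $(s,d)\to(s',d')$ with $s\in G_e$ and $s'\in S_{p'}$. It is either *mandatory* or *optional*, and an optional slot must have $s\in X_e$.

**Systems.** A *configuration* is a controller state together with a multiset of local states. In a *step*, distinct processes fill all mandatory slots and some optional slots of an action, and make the prescribed moves. These processes are the *senders*. Every other process is a *receiver*, and must move from its state $(s,d)$ to some $(s',d)$ with $(s,s')\in R_e$. Steps are *maximal*: no receiver may be in the source state of an unfilled slot.

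The system $\mathcal M(n)$ starts with $n$ processes in the initial local state. For fixed $\Sigma$, we consider two problems with input $P$.

- $\mathrm{Safety}(\Sigma)$: does some $\mathcal M(n)$ reach a target?
- $\mathrm{Liveness}(\Sigma)$: does some $\mathcal M(n)$ have a run that visits targets infinitely often?

Both ask for a counterexample. Regular and $\omega$-regular specifications of action sequences reduce to them by a product with the controller. The first reduces to the second by adding self-loops at targets.

**GSPs in this Model.** Every GSP [17] is a protocol over an interface with one phase. A $k$-sender action has $k$ mandatory slots. A $k$-maximal action becomes $k$ actions, each with one mandatory slot and $k-1$ optional ones. The controller is the environment process. Reaching $m$ processes in a given state is detected by a rendezvous with $m$ slots.

### 2.2 The Classification

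**Bridges and Leaks.** We compose relations from left to right. Let
$$Q_e=\{(s,s')\in R_e \mid s\notin X_e\},$$
and let $Q_w$ be the composition of these relations along a path $w$. A receiver that follows $Q_w$ never violates a guard or maximality.

A path $ewe$ is a *bridge* if for every $(a,b)\in R_e$ there is a location $a'$ such that
$$(a,a')\in R_eQ_w \quad\text{and}\quad \bigl(a'=a \ \text{ or } \ (a',b)\in Q_e\bigr). \tag{B}$$
Thus a receiver that could move from $a$ to $b$ in the first $e$ can instead arrive at $b$ after the second $e$. In $\Sigma^\flat$, the condition is simply $R_e\subseteq R_{ewe}$.

A *loop* is a nonempty closed path $\rho$ with $Q_\rho Q_\rho=Q_\rho$. It is a *leak* if there is no factorization $\rho=uev$ for which $e(v\rho u)e$ is a bridge.

We call $\Sigma$ *reflexive* if $Q_\rho$ contains the identity for every loop $\rho$. A reflexive interface has no leak: take $u$ empty and $a'=a$.

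**Safe Locations and Audited Leaks.** For $e:p\to p'$ and $H\subseteq S_{p'}$, define
$$\mathrm{pre}_e(H)=\begin{cases}G_e&\text{if }H=S_{p'},\\ \{s\mid (s,s')\in Q_e\text{ for some }s'\in H\}&\text{otherwise.}\end{cases}$$
For a path $z=e_1\cdots e_n$ ending in $p'$, let $\mathrm{safe}(z)=\mathrm{pre}_{e_1}(\cdots\mathrm{pre}_{e_n}(S_{p'})\cdots)$.

The graph $\widehat\Sigma$ has a vertex $(p,\mathrm{safe}(z))$ for each path $z$ from $p$, including the empty path. For each $e:p\to p'$ and each vertex $(p',H)$, it has a copy of $e$ from $(p,\mathrm{pre}_e(H))$ to $(p',H)$. This copy is a *checkpoint* if every location in $G_e$ has an $R_e$-successor in $H$.

An *audited leak* is a leak of $\widehat\Sigma$ that contains no checkpoint. It projects to a leak of $\Sigma$. An unguarded interface has no audited leak, since all edges of $\widehat\Sigma$ are then checkpoints.

**Theorem 1.** *For every interface $\Sigma$, the problem $\mathrm{Liveness}(\Sigma)$ is*

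1. *EXPSPACE-complete if $\Sigma$ is unguarded and reflexive,*
2. *undecidable if $\Sigma$ has a leak, and*
3. *Ackermann-complete otherwise.*

**Theorem 2.** *For every interface $\Sigma$, the problem $\mathrm{Safety}(\Sigma)$ is*

1. *EXPSPACE-complete if $\Sigma$ is unguarded and $\Sigma^\flat$ has no leak,*
2. *undecidable if $\Sigma$ has an audited leak, and*
3. *Ackermann-complete otherwise.*

All the conditions are decidable. A finite automaton computes $Q_w$ from $w$, so the non-reflexive loops, the leaks and the audited leaks form effectively regular languages. Our decision procedures are also effective in $\Sigma$. Hence the interfaces without leaks form the largest class of interfaces with decidable liveness, and likewise for audited leaks and safety.

We record the property that explains the name of safe locations.

**Lemma 3.** *Consider a run along a path $z$. If a process with a location in $\mathrm{safe}(z)$ is added to its first configuration, then the same actions can be executed, with the old processes moving as before.*

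*Proof.* Let the new process be in $\mathrm{pre}_e(H)$ before a step along $e$. If $H$ contains all locations, the process fills an unfilled slot if it can, and receives otherwise. If not, it takes a $Q_e$-move into $H$. In both cases the step is legal and the process ends in $H$. ∎

In an unguarded interface every location is safe, and the argument also applies to infinite runs. There, allowing processes to be *deleted* during a run changes neither problem.

### 2.3 Results on Counter Machines

A *VASS* is a finite automaton with nonnegative counters that can be incremented and decremented. With *nested zero tests*, the counters are partitioned into levels, and a transition may test that all counters up to a given level are zero.

We write $F_k$ for the $k$-th fast-growing function. The letter $\pi$ denotes a primitive recursive function, not always the same one. A bound $F_{\pi(N)}(N)$ is *Ackermannian*. We use the following results.

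- **(K1)** Consider a VASS with nested zero tests and $m$ counters, two control states, and an existential Presburger constraint on the initial and final counter values, of total size $N$. Existence of a run between these states that satisfies the constraint is decidable [22]. It is decidable in time $F_{\pi(m)}(N)$, and if a run exists, then one exists with initial and final values at most $F_{\pi(m)}(N)$ [15, Thm. VI.4].
- **(K2)** Repeated reachability of a control state in a VASS with $m$ counters and size $N$ is decidable in nondeterministic space $2^{O(m\log m)}\log N$ [16].
- **(K3)** Control-state reachability is EXPSPACE-hard for VASS [20] and Ackermann-hard for lossy counter machines [24]. Reachability in VASS, with all counters zero at both ends, is Ackermann-hard [5, 19].
- **(K4)** Let $B\ge2$. Suppose that a sequence $x_0,x_1,\ldots$ in $\mathbb N^m$ has no $i<j$ with $x_i\le x_j$, and that the entries of $x_i$ are at most $F_k^i(B)$. Then its length is at most $F_{\pi(k+m)}(B)$ [10].

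The size bound in (K1) comes from the approximations computed in [15], which include a bound on the distance to an actual element of the approximated relation. We need it only for the Ackermannian upper bounds on safety and cutoffs.

## 3 Parameterized Verification of Liveness

### 3.1 Schedules

Let $\Gamma$ be a subgraph of $\Sigma$, $\Sigma^\flat$ or $\widehat\Sigma$. A *schedule* for a path $e_1\cdots e_n$ gives each position $i$ a *level* $\ell_i\in\{1,\ldots,h\}$ and a *label* $\lambda_i$ from a finite set $\Lambda$. We require that $\lambda_i$ determines $e_i$.

Positions $i<j$ are *linked* if they have the same level and label, and no position between them has a higher level. The schedule is *valid* if $e_i\cdots e_j$ is a bridge whenever $i$ and $j$ are linked. A finite automaton can guess a violating pair, so the validly scheduled paths form a regular language.

**Lemma 4.** *If $\Gamma$ has no leak, one can compute $h$ and $\Lambda$ such that every finite path in $\Gamma$ has a valid schedule.*

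*Proof.* Let $\mu(w)$ consist of the source of $w$, the relation $Q_w$ and the target of $w$. Put $\mu(w)=0$ if $w$ is not a path. This is a morphism into a finite semigroup $M$.

By Simon's theorem [25], every nonempty word has a factorization tree of height at most $9|M|$. Its leaves are letters. Each inner node either has two children, or has children that all map to the same idempotent.

Our labels are triples consisting of a relation, the edge at the position, and a bit. We show by induction that a path with a tree of height $t$ has a valid schedule with $2t+1$ levels. A single letter gets level 1. Let $w=w_1\cdots w_r$, where the factors have valid schedules with levels at most $k$.

If $r=2$, raise the last position of $w_1$ to level $k+1$. Every linked pair then lies within one factor and was already linked there.

Otherwise all $w_i$ are loops with the same image. None is a leak, so we can write $w_i=u_if_iv_i$ such that $f_i(v_iw_iu_i)f_i$ is a bridge. First raise the last position of each $w_i$ to level $k+1$. Then raise the chosen occurrence of each $f_i$ to level $k+2$, and give it the label $(Q_{u_i},f_i,i\bmod 2)$.

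Linked pairs of level at most $k$ were already linked within a factor. Any two positions of level $k+1$ are separated by one of level $k+2$. Finally, suppose that the chosen positions in $w_i$ and $w_j$ are linked. Then $j\ge i+2$, $f_i=f_j$ and $Q_{u_i}=Q_{u_j}$. The path strictly between them has relation
$$Q_{v_i}\,Q_{w_{i+1}\cdots w_{j-1}}\,Q_{u_j}=Q_{v_iw_iu_i}.$$
Condition (B) depends only on the edge and this relation, so it holds. ∎

### 3.2 Decidability for Interfaces without Leaks

**Lemma 5.** *Fix $\Gamma$ without leaks, and let the actions of $P$ use only edges of $\Gamma$. One can construct a VASS with nested zero tests, of exponential size and with $O(|D|)$ counters, that computes the reachability relation of $P$ in the following sense. It has untested input and output counters. Starting with $q$ as input, it can finish with $q'$ as output, all other counters being zero at both ends, if and only if $P$ has a run from $q$ to $q'$.*

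*Proof.* The finite control stores the controller state, guesses a schedule and checks its validity. There is a *main* counter $x_{s,d}$ of level 0 for each local state. For each level $\ell\ge1$, label $\lambda$ with edge $e$, pair $(a,b)\in R_e$ and $d\in D$, there is a *storage* counter $y_{\ell,\lambda,a,b,d}$ of level $\ell$.

The machine first moves its input to the main counters. To simulate a step, it guesses an action, the filled slots, and $(\ell,\lambda)$. Let $Z$ be the set of source states of the unfilled slots. The machine then

1. subtracts the senders from the main counters,
2. moves any number of units from $x_{a,d}$ to $y_{\ell,\lambda,a,b,d}$, for $(a,d)\notin Z$,
3. tests that all counters of level less than $\ell$ are zero,
4. moves any number of units from $y_{\ell,\lambda,a,b,d}$ to $x_{b,d}$, for $(a,d)\notin Z$, and
5. adds the senders in their new states.

At the end, it moves the main counters to the output and tests levels $0,\ldots,h$.

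Every run of $P$ can be simulated, by choosing a valid schedule (Lemma 4) and moving all units in items 2 and 4.

Conversely, consider a successful run of the machine and regard its units as processes. By item 3, every unit in a main counter that does not send enters storage. By the final test, it eventually leaves storage. Suppose it enters $y_{\ell,\lambda,a,b,d}$ in step $i$ and leaves in step $j$.

If $j=i$, this is a legal receive. If $j>i$, then no step in between has level above $\ell$, since its test would fail. So $i$ and $j$ are linked, and (B) provides a route from $a$ to $b$ through steps $i,\ldots,j$. This route respects maximality:

- In step $i$ the process is in $(a,d)$, which is outside $Z$ by item 2.
- In the intermediate steps it takes $Q$-moves.
- In step $j$ it takes a $Q$-move, or it is in $(a,d)$, which is outside $Z$ by item 4.

Replacing every stay in storage by its route gives a run of $P$ from $q$ to $q'$. ∎

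**Proposition 6.** *If $\Sigma$ has no leak, then $\mathrm{Liveness}(\Sigma)$ is decidable in Ackermannian time.*

*Proof.* Each $\mathcal M(n)$ is finite. We therefore ask for runs $q_0\to^*q\to^+q$, where $q_0$ is initial and $q$ has a target controller state. Execute the machine of Lemma 5 twice, with the same main and storage counters but separate inputs and outputs. Require at least one step in the second execution. The conditions on inputs and outputs are Presburger constraints, so (K1) applies. ∎

### 3.3 Undecidability for Interfaces with Leaks

In all our reductions, processes start with the data value *idle*. Immediately before firing an edge, the controller offers rendezvous actions that relocate idle processes. Hence idle processes can pass every guard, and the controller can reach every phase. Target states have no such self-loops.

**Counters on a Leak.** Let $\rho=e_1\cdots e_r$ be a leak. For each factorization $\rho=ue_iv$, fix a pair $(a_i,b_i)\in R_{e_i}$ for which (B) fails with $w=v\rho u$. Extend $e_i,a_i,b_i$ periodically to *stamps* $i\in\mathbb Z/2r\mathbb Z$.

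Let $K$ be a counter machine. We use the data values *idle*, *dead*, and $(x,i)$ for each counter $x$ and stamp $i$. The controller walks to $\rho$ and goes around it, executing one instruction of $K$ per edge. The round with stamp $i$ has three parts.

1. For an increment of $x$, a rendezvous moves an idle process to $(a_i,(x,i))$. For a decrement, a rendezvous makes a process in that state idle.
2. The controller fires $e_i$. There is an optional slot from every $(s,(x,j))$ with $s\in X_{e_i}$ and $(s,j)\ne(a_i,i)$. A process that fills it becomes dead and stays dead.
3. Any number of rendezvous steps move processes from $(b_i,(x,i))$ to $(a_{i+1},(x,i+1))$. This is offered for every counter $x$, except one that the instruction tests for zero.

A process that still has stamp $i$ after part 3 is *stale*, and remains so until it next fills a slot. The value of $x$ is the number of non-stale processes with data $(x,\cdot)$. All of these are at $a_i$ when part 2 begins.

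A round executes its instruction correctly if no process becomes stale and no stale process fills a slot. Every bounded run of $K$ can be simulated without stale processes in a sufficiently large system.

**Lemma 7.** *If a process becomes stale and no process dies afterwards, then it never fills a slot again.*

*Proof.* Let its stamp be $i$. It left $a_i$ by an $R_{e_i}$-move. Since nobody dies, maximality forces it to take $Q$-moves from then on, except when it is at $a_i$ in a round with stamp $i$.

Consider the $t$-th later round with stamp $i$. Assume inductively that the exception has not occurred and that the process has filled no slot. Its location $a'$ at the start of this round satisfies
$$(a_i,a')\in R_{e_i}Q_{v\rho^{2t-1}u}=R_{e_i}Q_{v\rho u}.$$
Since (B) fails, $a'\ne a_i$ and $(a',b_i)\notin Q_{e_i}$. Thus the process cannot be used in part 1, the exception does not occur, and the process is not at $b_i$ in part 3. ∎

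**Proposition 8.** *If $\Sigma$ has a leak, then $\mathrm{Liveness}(\Sigma)$ is undecidable.*

*Proof.* We use the restarting argument of Esparza et al. [9]. Given a two-counter machine, let $K$ repeat the following: empty both counters, test them for zero, run the given machine until it halts, and pass through a target. If the given machine halts, some $\mathcal M(n)$ visits targets infinitely often.

Conversely, take such a run of some $\mathcal M(n)$. From some point on, no process dies. By Lemma 7, each process becomes stale at most once more, and fills a slot while stale at most once more. So eventually all rounds are correct. A subsequent full iteration of $K$ shows that the given machine halts. ∎

### 3.4 The Boundary between EXPSPACE and Ackermann

Rendezvous alone simulates a VASS: the value of a counter $x$ is the number of processes with data $x$ at a fixed location $s$. We call these *counter processes*. By (K3), both problems are EXPSPACE-hard for every interface.

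**Proposition 9.** *If $\Sigma$ is not unguarded, both problems are Ackermann-hard. If $\Sigma$ is not reflexive, liveness is Ackermann-hard.*

*Proof.* We reduce from VASS reachability. Suppose that an edge $e$ leaves $p$ and $s\in S_p\setminus G_e$. Simulate the VASS at $s$, and fire $e$ from its final state. This is possible exactly when all counters are zero.

Now suppose that $(s,s)\notin Q_\rho$ for a loop $\rho$. The controller repeatedly simulates the VASS at $s$ from its initial to its final state, passes through a target, and traverses $\rho$. During the traversal, each edge $e$ has an optional slot that kills a counter process, for every counter and every location of $X_e$. A VASS run from zero to zero can be repeated forever.

Conversely, in a run that visits targets infinitely often, eventually no process dies. From then on, a counter process that is at $s$ when a traversal begins takes only $Q$-moves. Since $Q_\rho$ is idempotent, it is never again at $s$ between traversals.

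So each process begins a traversal as a counter process at $s$ at most once. It also ends a traversal in that way at most once, because doing so twice requires beginning one there in between. Hence some simulation starts and ends with all counters zero. ∎

**Proposition 10.** *If $\Sigma$ is unguarded and reflexive, then $\mathrm{Liveness}(\Sigma)$ is in EXPSPACE.*

*Proof.* Fix an infinite path $e_1e_2\cdots$. For times $i,j\ge0$, write $i\prec j$ if $j\ge i+2$, the path $e_{i+1}\cdots e_j$ is closed, and its relation $Q$ contains the identity. This is a strict partial order.

Color each pair of times by the $\mu$-image of the path between them. By Ramsey's theorem, there is a number $C$, computable from $\Sigma$, such that any $C$ times contain a monochromatic triple $i<j<k$. The path from $i$ to $k$ is then a loop, so $i\prec k$. By Dilworth's theorem, the times can be partitioned into $C$ chains. Consecutive times lie in different chains.

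We build a VASS with a counter $x^\kappa_{s,d}$ for each chain $\kappa$ and local state $(s,d)$. It generates an initial population, guesses the partition on the fly, and checks the chain property in its finite control. For a step from a time in $\kappa$ to a time in $\kappa'$, it

1. subtracts the senders from $x^\kappa$,
2. moves any number of units from $x^\kappa_{a,d}$ to $x^{\kappa'}_{b,d}$, where $(a,b)\in R_e$ and $(a,d)$ is not the source of an unfilled slot, and
3. adds the senders to $x^{\kappa'}$.

Every run of $P$ is simulated. Conversely, suppose that a unit is left in $x^\kappa_{s,d}$ at time $i$ and next used at time $j$. Then $i\prec j$, so it can travel from $s$ to $s$ by $Q$-moves. A unit that is never used again counts as deleted, which is harmless by Lemma 3.

The VASS has exponential size and $O(|D|)$ counters, so (K2) applies. ∎

Propositions 6 and 8–10 prove Theorem 1.

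## 4 Parameterized Verification of Safety

With guards, adding a process can disable a run. We show that monotonicity is restored in the middle of every checkpoint step, and we use Lemma 5 between checkpoints.

### 4.1 Decidability without Audited Leaks

**Proposition 11.** *If $\Sigma$ has no audited leak, then $\mathrm{Safety}(\Sigma)$ is decidable in Ackermannian time. If some $\mathcal M(n)$ reaches a target, then the least such $n$ has an Ackermannian bound in $|P|$.*

*Proof.* Let the controller guess a path in $\widehat\Sigma$. A target in phase $p$ now counts only at the vertex $(p,S_p)$. Every run to a target lifts to this protocol. Along a lifted run, the guessed set is $\mathrm{safe}(z)$ for the remaining path $z$.

A *snapshot* consists of an action on a checkpoint $e$, a set of filled slots, and a multiset $r$ over $G_e\times D$. The snapshot of a step takes for $r$ its receivers before they move. We allow every multiset in a snapshot, regardless of maximality. A *completion* is a configuration obtained by moving $r$ along $R_e$, adding the senders in their new states, and advancing the controller.

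Order snapshots by equality of the first two components and inclusion of $r$. Let $W_i$ be the set of snapshots with a completion that can reach a target using at most $i$ further checkpoints. Put $W_{-1}=\emptyset$.

Each $W_i$ is upwards closed. Indeed, an additional receiver has a safe successor because $e$ is a checkpoint. By Lemma 3, the same actions then remain executable.

A snapshot belongs to $W_{i+1}$ exactly when one of its completions has a checkpoint-free run to either

- a target, or
- a configuration that enables a checkpoint step with snapshot in $W_i$.

The graph $\widehat\Sigma$ without its checkpoints has no leak. So, given the minimal elements of $W_i$, Lemma 5 expresses this condition as an instance of (K1).

We compute the minimal elements of $W_{i+1}$ by the method of Valk and Jantzen [26]. Let $m$ be the number of coordinates of $r$. Suppose that the minimal elements of $W_i$ have entries at most $B$, where $B\ge|P|$. Fix the first two components of a snapshot, and prescribe values at most $B'$ on a set $I$ of coordinates, where $B'\ge B$. By (K1), if $W_{i+1}$ contains such a snapshot, then it contains one with entries at most $\beta(B')$, where $\beta=F_{\pi(|P|)}$.

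Let $r$ be minimal, with entries at most $B'$ on a proper subset $I$ of the coordinates. Take a witness $r'$ as above that agrees with $r$ on $I$. By minimality, $r$ cannot exceed $r'$ in every coordinate outside $I$. So one more coordinate of $r$ is at most $\beta(B')$. Starting from $I=\emptyset$, we conclude that all entries of $r$ are at most $\beta^m(B)$. We find the minimal elements by testing all candidates up to this bound.

The sets $W_i$ increase, and they remain constant once two consecutive ones are equal. Until then, choose a minimal element of $W_{i+1}$ outside $W_i$ for each $i$. No chosen element lies below a later one. Encode the $j$-th of the $J$ possible pairs of first components by two extra coordinates $(j,J-j)$. Now (K4) gives an Ackermannian bound on the number of iterations, and hence on the running time.

One more application of (K1) asks whether an initial configuration has a checkpoint-free run to a target, or to a step with snapshot in $\bigcup_iW_i$. It also bounds the size of that initial configuration. ∎

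### 4.2 Lower Bounds

**Proposition 12.** *If $\Sigma$ has an audited leak, then $\mathrm{Safety}(\Sigma)$ is undecidable.*

*Proof.* Let $\rho$ be an audited leak at $(p,\mathrm{safe}(z))$. Let $K$ be a two-counter machine that can halt only with zero counters. The controller simulates $K$ on $\rho$ as in Sec. 3.3. When $K$ halts, it completes the current traversal with empty instructions, follows $z$, and enters a target.

The safe set of the remaining path does not depend on the number of traversals still to come. So the controller knows which locations are currently safe. Since $e_i$ is not a checkpoint, some $y_i\in G_{e_i}$ has no safe successor. This location is itself unsafe.

We add the data values *audit* and *alarm*, with the following rules.

- An increment also turns an idle process into an audit process at $y_i$. A decrement also makes an audit process idle.
- Before $e_i$ is fired, rendezvous actions may move audit processes to $y_i$.
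- Suppose that an edge $e$ of $\rho$ or $z$ is fired, and some location $t$ is unsafe afterwards. For each $s\in X_e$ with a safe successor, we add optional slots from $(s,\mathit{audit})$ and $(s,\mathit{alarm})$ to $(t,\mathit{alarm})$.

If $K$ halts, we simulate it without stale processes and put all audit processes at $y_i$ before each $e_i$. No optional slot is filled. At the end all processes are idle, so $z$ can be traversed.

For the converse, every run satisfies two invariants.

(a) The number of audit and alarm processes equals the number of dead processes and processes with data $(x,i)$.

(b) Either some alarm process is at an unsafe location, or there is no alarm process and all audit processes are at unsafe locations.

Invariant (a) is immediate, and rendezvous steps preserve (b). Consider an audit or alarm process at an unsafe location $s$ when $e$ is fired. If all locations are safe afterwards, then $s\notin G_e$ and the step is blocked. Otherwise there are two cases. If $s$ has no safe successor, the process stays unsafe. If it has one, then $s\in X_e$, and maximality produces an alarm process at $t$. This proves (b).

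At the end of $z$, every location is safe. By (b) and then (a), all processes are idle. Thus no process ever died, and by Lemma 7 none ever became stale. The simulation was correct, so $K$ halts. ∎

**Proposition 13.** *If $\Sigma$ is unguarded and $\Sigma^\flat$ has a leak, then $\mathrm{Safety}(\Sigma)$ is Ackermann-hard.*

*Proof.* Apply Sec. 3.3 to $\Sigma^\flat$. The result is also a protocol over $\Sigma$. It has no optional slots, so nobody dies. By Lemma 7, stale processes are lost permanently, and they block no step. The protocol therefore simulates $K$ as a lossy counter machine, and (K3) applies. ∎

To complete Theorem 2, it remains to prove the EXPSPACE upper bound. We obtain it from a cutoff.

## 5 Cutoffs

A number $N$ is a *cutoff* for $P$ if, whenever some $\mathcal M(n)$ reaches a target, one with $n\le N$ does. For an unguarded interface, Lemma 3 shows that it suffices to check $\mathcal M(N)$, as in the definition of [17].

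### 5.1 Shortening Runs

Let $\Sigma$ be unguarded, and suppose that $\Sigma^\flat$ has no leak. Apply Lemma 4 to $\Sigma^\flat$, and let the controller guess and check a valid schedule. Linked steps $i<j$ then satisfy $R_{e_i}\subseteq R_{e_i\cdots e_j}$.

The resulting routes may pass through sets $X_e$, where optional slots can capture processes. We compensate by sending more processes than are needed, within an induction modeled on Rackoff's [21].

**Channels.** A *channel* of level $\ell$ is a tuple $(\ell,\lambda,a,b,d)$, where $(a,b)\in R_e$ for the edge $e$ of $\lambda$. A receiver *uses* it by moving from $(a,d)$ to $(b,d)$ in a step with level $\ell$ and label $\lambda$.

Let $m=O(|D|)$ bound both the number of channels and the number of local states. Let $k$ bound the number of slots of an action. Let $B_0$ be the maximum of $5$, $m$, $k$ and the number of controller states.

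For a set $\Omega$ of channels of level $\ell$, an *$(\ell,\Omega)$-run* uses only steps of level at most $\ell$. It may delete processes at any time. Directly after a step with level $\ell$ and label $\lambda$, it may also create processes in $(b,d)$, for any $(\ell,\lambda,a,b,d)\in\Omega$. Its length is its number of steps.

Define
$$E_0=0,\qquad A_\ell=5(2m+E_{\ell-1}+4),\qquad E_\ell=A_\ell^{m+1}.$$

**Lemma 14.** *Let $\ell\ge1$ and $B\ge B_0$, and let $\Omega$ omit at most $j$ channels of level $\ell$. Suppose that there is an $(\ell,\Omega)$-run from $q$ to a configuration $q'$ with at most $B$ processes. Then there is one of length at most $B^{A_\ell^{j+1}}$.*

*Proof.* We use induction on $\ell$, and within it on $j$. Put $L=B^{A_\ell^j}$ and $T=L^5$.

We may assume that no receiver uses a channel in $\Omega$, since it could be deleted before the step and created afterwards. Call a step of level $\ell$ *heavy* if more than $T$ processes take part in it.

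*The first heavy step.* Suppose that there is a heavy step, and take the first one. Some channel $\chi=(\ell,\lambda,a,b,d)$ outside $\Omega$ is used in it by at least $(T-k)/m\ge4L^3$ receivers. In particular, $j\ge1$.

The part of the run after this step and its creations is an $(\ell,\Omega\cup\{\chi\})$-run. By induction, we can replace it by one of length at most $L$. In the replacement, at most $kL+B\le2L^2$ processes fill a slot or survive to $q'$. Call them *needed*, and remove the others from this part.

We now eliminate the creations through $\chi$. Each follows a step that is linked to the heavy step. For each of these at most $L$ steps, reserve a separate group of $3L^2$ receivers that used $\chi$ in the heavy step and are not needed. There are enough, since $2L^2+3L^3\le4L^3$.

Send each group along a route from $a$, before the heavy step, to $b$, after its assigned step. In the heavy step its members remain receivers in the same source state, so that step stays legal. Whenever maximality in a later step requires it, a member fills an unfilled slot and is then deleted. This costs at most $kL\le L^2$ members. At least $2L^2$ arrive and replace the created processes. We delete the surplus.

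Finally, delete before the heavy step all its receivers that are neither needed nor reserved. At most $k+4L^3\le T$ processes now take part in it.

*The prefix.* Whether or not there was a heavy step, we now have a prefix without heavy steps, followed by at most $L+1$ steps. The prefix ends in a configuration with at most $T$ processes.

Immediately before each of its steps of level $\ell$, there are at most $T$ processes. There are at most $B(T+1)^m$ such configurations, and we cut out repetitions among them.

The pieces before, between and after the remaining steps of level $\ell$ are $(\ell-1,\emptyset)$-runs that end with at most $T$ processes. By induction, each can be replaced by one of length at most $T^{E_{\ell-1}}$. For $\ell=1$ they contain no steps. The total length is at most
$$\bigl(B(T+1)^m+1\bigr)\bigl(T^{E_{\ell-1}}+1\bigr)+L+1\;\le\;T^{2m+E_{\ell-1}+4}=L^{A_\ell}.\qquad ∎$$

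### 5.2 The Three Growth Rates

**Theorem 15.** *In case 1 of Theorem 2, protocols have cutoffs $2^{2^{\mathrm{poly}(|P|)}}$, and safety is in EXPSPACE. In case 2, cutoffs have no computable bound. In case 3, they have an Ackermannian bound but no primitive recursive bound.*

*Proof.* In case 1, take a run to a target and delete all processes at its end. Lemma 14, with $\ell=h$ and $\Omega=\emptyset$, gives a run with deletions of length at most $B_0^{E_h}$. Remove the processes that never send. At most $kB_0^{E_h}$ remain, and Lemma 3 eliminates the deletions. Since $h$ depends only on $\Sigma$, the number $\log E_h$ is bounded by a polynomial in $m$.

For every interface, a cutoff $N$ allows us to decide safety in space polynomial in $|P|$ and $\log N$. This gives the EXPSPACE bound and completes the proof of Theorem 2. It also turns the lower bounds of that theorem into the stated lower bounds on cutoffs. The upper bound in case 3 is Proposition 11. ∎

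## 6 Applications

**A Rank Criterion.** For deterministic $k$-sender actions with guards, Theorem 1 takes a simple form. The *rank* of a partial function is the size of its image. It equals the rank of the synchronization matrix of [17] after the columns outside the guard are set to zero.

**Corollary 16.** *Let $\Sigma$ have one phase, let every $R_e$ be a partial function, and let every $X_e$ be empty. The following are equivalent.*

1. *$\mathrm{Liveness}(\Sigma)$ is decidable.*
2. *All $f,g$ in the monoid generated by the $R_e$ satisfy $\mathrm{rank}(fg)=\min(\mathrm{rank}\,f,\mathrm{rank}\,g)$.*
3. *For each $e$, every product of generators of rank at least $\mathrm{rank}\,R_e$ is defined and injective on the image of $R_e$.*

*These conditions can be checked in polynomial time.*

*Proof.* (1⇒2) Some power $\rho$ of any nonempty word $w$ is a loop. It is not a leak, so $R_e\subseteq R_{ev\rho ue}$ for some factorization $\rho=uev$. Hence $\mathrm{rank}\,R_e\le\mathrm{rank}\,R_\rho\le\mathrm{rank}\,R_w$. So the rank of every word is the least rank of its letters.

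(2⇒3) Such a product $g$ has rank at least $\mathrm{rank}\,R_e$. Hence $\mathrm{rank}(R_eg)=\mathrm{rank}\,R_e$.

(3⇒1) Write a loop as $\rho=uev$, with $e$ of least rank. Then $g=R_{vue}$ permutes the image of $R_e$. Idempotence of $R_\rho$ gives $g^3=g^2$, so this permutation is the identity. Thus $R_{ev\rho ue}=R_eg^2=R_e$, and $\rho$ is not a leak.

Condition 3 is a reachability question on locations and pairs of locations. ∎

**The Motivating Example.** The broadcasts $f$ and $g$ have rank 2, while $fg$ has rank 1. Together they form a leak. In contrast, $f$ with the test of {Home} satisfies condition 3. The loop $f$ is not reflexive.

Asynchronous rendezvous is an identity edge with $X_e=S_p$. It is a leak of $\Sigma$, but not of $\Sigma^\flat$.

With the test of {Home}, every safe set contains Home, so the test is always a checkpoint. A closed path in $\widehat\Sigma$ that avoids the test and uses both $f$ and $g$ has only full safe sets. Hence there is no audited leak. With the test of {Left, Right}, the path consisting of $f$, $g$ and the test has an empty safe set. At that vertex, $fg$ is an audited leak.

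**Cache Coherence.** Consider the locations M, O, E, S and I with three global steps. A read moves M to O and E to S. An invalidation moves every location to I. A test of {I} checks that no copy exists. Their ranks are 3, 1 and 1, and condition 3 holds. Liveness is therefore decidable for every protocol built from these steps, whatever its senders and rendezvous actions do.

**Agreement.** The smoke detector of [17] uses an unguarded interface with three phases, whose locations are {Env, Ask}, {Pick, Idle} and {Report, Idle}. Its edges Smoke, Choose and Reset form a cycle, and only Choose has optional senders, drawn from Pick.

Every loop that is not pure rendezvous contains Reset. After Reset all receivers are in Env, and they can then follow the cycle Env, Idle, Idle, Env by $Q$-moves. Condition (B) holds at Reset, so there is no leak. Liveness is decidable for all protocols over this interface, including those with $k$-maximal agreement steps.

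**Strong Guard-Compatibility.** Conditions (C1) and (C2) of [17] make the set of satisfied guards a function of the last action. Take these sets as phases, and the intersection of the satisfied guards as the locations of a phase. A strongly guard-compatible GSP then becomes a protocol over an unguarded interface. Decidability of its safety problem is thus a special case of Theorem 2.

## 7 Related Work

**Models with Broadcasts and Guards.** The results in [8, 9, 11, 23] treat entire families of primitives. For asynchronous, or non-blocking, rendezvous, liveness is undecidable [3] and safety is EXPSPACE-complete [13]. These are individual cases of our classification. Other positive results restrict the senders or the process graph. Examples are weak guard-compatibility and the cutoff conditions of [17], wait-only protocols [14], and layered threshold automata with synchronous actions [7]. Such restrictions are complementary to ours.

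**Classifications of Transfer Operations.** Blondin and Raskin [4] prove that reachability in affine VASS is undecidable for every class of matrices that contains a non-permutation matrix. Their classes allow an operation to be applied to any choice of counters. In an interface, an operation stays attached to its locations, which leaves room for many decidable cases. Kucharek and Hofman [18] relate the structure of transfer graphs to the complexity of integer reachability.

**Nested Zero Tests.** Reductions to Reinhardt's theorem [22] were known for simultaneous disjoint transfers [1], for hierarchical resets and constrained transfers [2], and for class automata with a priority condition [27]. These are the closest precursors of Lemma 5. They assume a particular structure, whereas Lemma 4 constructs a hierarchy for each run from a condition that is also necessary. Guha et al. [12] study a related decidability boundary for two-variable logic on data words, using automata equivalent to class automata.

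**Sources of the Techniques.** Abdulla and Mayr [1] combine a backward search with a reachability oracle for non-monotone parts of a run. Proposition 11 follows this scheme, with checkpoints determining where to split the run. Detecting losses by an additional counter is standard for reset nets [2, 6], and Proposition 12 adapts this idea. Lemma 14 extends Rackoff's argument [21].

## 8 Conclusion

We classified parameterized liveness and safety over every finite synchronization interface. Each problem is EXPSPACE-complete, Ackermann-complete or undecidable, and the applicable case can be computed from the interface. For safety, the same classification determines the growth of cutoffs.

The classification assumes a controller and unrestricted rendezvous. A particular protocol over a hard interface may still be easy to verify. Classifying systems without a controller, or with restricted sender moves, remains open.
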